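\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short counterexample to two compactness conjectures]
{A Short Counterexample to Two Compactness Conjectures of Brudnyi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Huang and Xu that the
Kolmogorov--Riesz criterion can fail in an order-continuous,
translation-invariant quasi-Banach function lattice. The proof rests on the
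fact that finitely many translates of a dense open set always intersect,
however small its measure. It yields, for every $0<p<1$, a $p$-Banach lattice
which in addition lies in $L^1(\R)$ and has the Fatou property.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Kolmogorov and Riesz, a bounded subset of $L^p(\R^d)$,
$1\le p<\infty$, is precompact exactly when it is equicontinuous under
translations and vanishes uniformly at infinity; see
\cite{HancheOlsenHolden2010} for the history.

Brudnyi \cite{Brudnyi2015} considered this criterion in the class $\cL$ of
translation-invariant $F$-lattices of measurable functions with absolutely
continuous $F$-norm. He made the following two conjectures, which we take in
the form recalled in \cite{HuangXu2026}.

\medskip
\emph{In every $X\in\cL$, boundedness, equicontinuity and uniform vanishing at
infinity together imply precompactness \cite[Conjecture~2.5]{Brudnyi2015}.}

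\medskip
\emph{In every quasi-Banach lattice $X\in\cL$, precompactness is equivalent to
equicontinuity together with uniform vanishing at infinity
\cite[Conjecture~2.11]{Brudnyi2015}.}
\medskip

The first implication is known for quasi-Banach function spaces that are powers
of Banach function spaces \cite{CaetanoGogatishviliOpic2016,GuoZhao2020}.
Huang and Xu \cite[Theorem~1.1]{HuangXu2026} recently disproved both
conjectures. Their argument, the only earlier one known to us, starts from a
random sparse subset of a finite cyclic group. This set gives rise in turn to a
covering submeasure, a quasi-norm on a sequence space, an equivalent
$1/2$-norm, and a vector-valued $L^{1/2}$ space on which $\R$ acts by
isometries. Infinitely many such spaces are then combined by a weighted $c_0$
condition.

In this note we prove their theorem directly on the real line, in the following
stronger form. We write $\tau_hf:=f(\cdot+h)$.

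\begin{theorem}\label{thm:main}
Let $0<p<1$ and $Q:=[-1,2]$. One can find a $p$-Banach function lattice
$X\subseteq L^1(\R)$ and functions $f_1,f_2,\ldots\in X$ with the following
properties.
\begin{enumerate}
\item Each $\tau_h$ maps $X$ isometrically onto itself, and the group
$(\tau_h)_{h\in\R}$ is strongly continuous on $X$.
\item $X$ is order continuous and has the Fatou property.
\item $\|f_n\|_X=1$ and $\supp f_n\subseteq Q$ for all $n$.
\item $\sup_n\|\tau_hf_n-f_n\|_X\to0$ as $h\to0$.
\item No subsequence of $(f_n)$ converges in $X$.
\end{enumerate}
In particular, $X\in\cL$, and both conjectures fail in $X$.
\end{theorem}

The case $p=1/2$ contains \cite[Theorem~1.1]{HuangXu2026}. The lattice built
there lacks the Fatou property; see Remark~\ref{rem:fatou} for a consequence of
having it.

We keep the strategy of Huang and Xu: take small periodic sets whose translates
intersect, cut them off by a Lipschitz function, give each its own invariant
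functional, and combine the functionals with rapidly decreasing weights. The
simplification comes from two changes. First, any periodic dense open set of
small measure can replace the random set. Second, each functional is given by
a single infimum and is continuous on $L^1(\R)$. Thus no submeasure, renorming
or transference is needed, and $X$ inherits its properties from $L^1(\R)$.

The remaining ingredients are classical. For dense open sets of small measure,
see \cite[Chapter~1]{Oxtoby1980}. The tail estimate \eqref{eq:tail} is the
Stechkin-type inequality of nonlinear approximation; see \cite{DeVore1998}. The
idea of making sets of almost full measure cheap, while the whole space stays
expensive, comes from pathological submeasures \cite{HererChristensen1975},
which Kalton \cite{Kalton1984} used to construct quasi-Banach lattices that are
not $r$-convex for any $r>0$. No result of these works is assumed in the proof.

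\section{Preliminaries}

Fix $0<p<1$. Scalars are real or complex, $L^1:=L^1(\R)$, and $|S|$ is the
Lebesgue measure of $S$. Inequalities between functions are meant almost
everywhere. We often use that $(s+t)^p\le s^p+t^p$ for $s,t\ge0$.

A \emph{$p$-Banach function lattice} is a vector space $X$ of measurable
functions with a homogeneous functional $\|\cdot\|_X$ such that
$\|f-g\|_X^p$ is a complete metric, and such that $|f|\le|g|$, with $f$
measurable and $g\in X$, implies $f\in X$ and $\|f\|_X\le\|g\|_X$. It is
\emph{order continuous} if $\|g_j\|_X\to0$ whenever $g_j\in X$ and
$g_j\downarrow0$. It has the \emph{Fatou property} if $0\le g_j\uparrow g$ and
$\sup_j\|g_j\|_X<\infty$ imply $g\in X$ and $\|g_j\|_X\to\|g\|_X$. With the
$F$-norm $\|\cdot\|_X^p$, such a lattice belongs to $\cL$ if translations are
isometries and the $F$-norm is \emph{absolutely continuous}, that is,
$\|f\one_{S_j}\|_X\to0$ whenever $f\in X$ and $\one_{S_j}\to0$ almost
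everywhere.

We call $\rho\colon L^1\to[0,\infty)$ a \emph{gauge} if there is a constant $M$
such that, for all $f,g\in L^1$, all scalars $\lambda$ and all $h\in\R$,
\begin{enumerate}
\item[(G1)] $\rho(f+g)\le\rho(f)+\rho(g)$ and
$\rho(\lambda f)=|\lambda|^p\rho(f)$;
\item[(G2)] $\rho(\tau_hf)=\rho(f)$, and $\rho(f)\le\rho(g)$ if $|f|\le|g|$;
\item[(G3)] $\rho(f)\le M\|f\|_1^p$.
\end{enumerate}
A gauge is continuous on $L^1$, since
$|\rho(f)-\rho(g)|\le\rho(f-g)\le M\|f-g\|_1^p$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Dense open sets and covering gauges}

The following lemma is the heart of the proof. Its gauge is large on a given
dense open set and small on the complement, whatever their measures are.

\begin{lemma}\label{lem:gauge}
Let $U\subseteq\R$ be open, dense and $1$-periodic, let $C:=\R\setminus U$, and
let $\varepsilon>0$. There is a gauge $\rho$ such that, for $f\in L^1$,
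\begin{enumerate}
\item[(a)] $\rho(f)\le\|f\|_\infty^p$;
\item[(b)] $\rho(f)\le\varepsilon$ if $|f|\le\one_C$;
\item[(c)] $\rho(f)\ge1$ if $|f|\ge\one_{U\cap[0,1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $1/p>1$, there is an integer $K\ge1$ with
$\sum_{i>K}(\varepsilon i)^{-1/p}\le1$. For $t_1,\ldots,t_K\in\R$, the set
\[
 E(t_1,\ldots,t_K):=[0,1]\cap U\cap(U+t_1)\cap\dots\cap(U+t_K)
\]
has positive measure, because a finite intersection of dense open sets is dense
and open. This measure is a $1$-periodic function of each $t_i$, and it is
continuous in $(t_1,\ldots,t_K)$ by the continuity of translation in
$L^1(\R/\Z)$. Hence it has a minimum $m>0$. Define
\begin{equation}\label{eq:gauge}
 \rho(f):=\inf\Bigl\{a^p+\Bigl(\frac{\|g\|_1}{m}\Bigr)^p
 +\varepsilon\sum_ic_i^p\ :\ |f|\le a+g+\sum_ic_i\one_{C+t_i}\Bigr\},
\end{equation}
where $a\ge0$ is a constant, $0\le g\in L^1$, and the sums are finite, with
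$c_i\ge0$ and $t_i\in\R$. Adding, scaling and translating the majorants in
\eqref{eq:gauge} gives (G1) and (G2). The majorants $g=|f|$, $a=\|f\|_\infty$
and $\one_C$ give (G3), (a) and (b), respectively.

To prove (c), take any majorant of such an $f$ and put
$s:=\varepsilon\sum_ic_i^p$. Reordering and adding zero terms, we may assume
that $c_1\ge c_2\ge\cdots$ and that there are at least $K$ terms. Then
$\varepsilon i\,c_i^p\le s$ for each $i$, so
\begin{equation}\label{eq:tail}
 \sum_{i>K}c_i\le s^{1/p}\sum_{i>K}(\varepsilon i)^{-1/p}\le s^{1/p}.
\end{equation}
On $E:=E(t_1,\ldots,t_K)$ we have $|f|\ge1$, while the first $K$ functions
$\one_{C+t_i}$ vanish. Thus $1\le a+g+s^{1/p}$ on $E$. Averaging over $E$ and
using $|E|\ge m$, we get $1\le a+\|g\|_1/m+s^{1/p}$. Taking $p$th powers gives
$1\le a^p+(\|g\|_1/m)^p+s$, which proves (c).
\end{proof}

\subsection{Construction of the test functions}

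Let $\psi(x):=\max\{0,1-\dist(x,[0,1])\}$. This function is $1$-Lipschitz, takes
values in $[0,1]$, equals $1$ on $[0,1]$, and is supported in $Q$. Enumerate
the rationals as $q_1,q_2,\ldots$. For $\eta>0$, the set
\[
 U:=\Z+\bigcup_{j\ge1}\bigl(q_j-2^{-j}\eta,\ q_j+2^{-j}\eta\bigr)
\]
is open, dense and $1$-periodic, and $\|\psi\one_U\|_1\le|U\cap Q|\le6\eta$.

Put $\rho_0(f):=\|f\|_1^p$. Let $n\ge1$, and suppose that the gauges
$\rho_0,\ldots,\rho_{n-1}$ have been chosen. By (G3), we can take a set $U_n$
as above, with $\eta$ so small that $u_n:=\psi\one_{U_n}$ satisfies
\begin{equation}\label{eq:past}
 \sum_{k=0}^{n-1}\frac{\rho_k(u_n)}{k!}\le\frac1{n\cdot n!}.
\end{equation}
Let $\rho_n$ be the gauge given by Lemma~\ref{lem:gauge} for $U=U_n$ and
$\varepsilon=1/n$. This completes the recursion. Set
\[
 \sigma(f):=\sum_{k=0}^\infty\frac{\rho_k(f)}{k!}\in[0,\infty],
 \qquad f\in L^1.
\]

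\begin{proposition}\label{prop:test}
For all $n\ge1$ and $h\in\R$,
\[
 \frac1{n!}\le\sigma(u_n)<\infty,
 \qquad
 \sigma(\tau_hu_n-u_n)\le\frac1{n!}\Bigl(|h|^p+\frac6n\Bigr).
\]
\end{proposition}

\begin{proof}
By (a), $\rho_k(u_n)\le1$ for all $k\ge1$. Since
$\sum_{k>n}1/k!\le1/(n\cdot n!)$, it follows from \eqref{eq:past} that
\begin{equation}\label{eq:others}
 \sum_{k\ne n}\frac{\rho_k(u_n)}{k!}\le\frac2{n\cdot n!}.
\end{equation}
Together with $\rho_n(u_n)\ge1$, which is (c), this proves the first assertion.
Next, $u_n=\psi-\psi\one_{\R\setminus U_n}$, so (a) and (b) give
\[
 \rho_n(\tau_hu_n-u_n)
 \le\rho_n(\tau_h\psi-\psi)+2\rho_n(\psi\one_{\R\setminus U_n})
 \le|h|^p+\frac2n.
\]
For $k\ne n$, we use $\rho_k(\tau_hu_n-u_n)\le2\rho_k(u_n)$. By
\eqref{eq:others}, these terms contribute at most $4/(n\cdot n!)$ to
$\sigma(\tau_hu_n-u_n)$, and the second assertion follows.
\end{proof}

\subsection{Construction of the function lattice $X$}

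Define
\[
 X:=\{f\in L^1:\sigma(f)<\infty\},\qquad\|f\|_X:=\sigma(f)^{1/p}.
\]
The term $k=0$ of $\sigma$ shows that $\|f\|_1\le\|f\|_X$.

\begin{proposition}\label{prop:X}
$X$ is a $p$-Banach function lattice which belongs to $\cL$ and satisfies
assertions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Summing (G1) and (G2) over $k$ shows that $X$ is a $p$-normed function lattice
on which each $\tau_h$ is an isometry, with inverse $\tau_{-h}$.

Each $\rho_k$ is continuous on $L^1$, so Fatou's lemma for series gives
\begin{equation}\label{eq:lsc}
 \sigma(g)\le\liminf_j\sigma(g_j)\qquad\text{if }g_j\to g\text{ in }L^1.
\end{equation}
A Cauchy sequence $(g_j)$ in $X$ has a limit $g$ in $L^1$, and \eqref{eq:lsc}
yields $\sigma(g-g_j)\le\liminf_l\sigma(g_l-g_j)\to0$ as $j\to\infty$. So $X$
is complete. If $0\le g_j\uparrow g$ and $(g_j)$ is bounded in $X$, then
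$g_j\to g$ in $L^1$ by monotone convergence. Now \eqref{eq:lsc} and the
monotonicity of $\sigma$ give the Fatou property.

Finally, let $f\in X$. Suppose that $g_j\to0$ in $L^1$ and that
$\rho_k(g_j)\le2\rho_k(f)$ for all $j,k$. Then $\sigma(g_j)\to0$, by (G3) and
dominated convergence for series. This applies to $g_j=\tau_{h_j}f-f$ with
$h_j\to0$, to $g_j\downarrow0$ with $f=g_1$, and to $g_j=f\one_{S_j}$ with
$\one_{S_j}\to0$. These three cases are strong continuity, order continuity and
absolute continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertions (1) and (2) are contained in Proposition~\ref{prop:X}. Put
$f_n:=u_n/\|u_n\|_X$, so that (3) holds. Proposition~\ref{prop:test} and the
term $k=0$ of \eqref{eq:past} give
\begin{equation}\label{eq:final}
 \|\tau_hf_n-f_n\|_X^p\le|h|^p+\frac6n,
 \qquad
 \|f_n\|_1^p\le\frac1n.
\end{equation}
Given $N\ge1$, use strong continuity for $n<N$ and the first inequality for
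$n\ge N$. We obtain
\[
 \limsup_{h\to0}\,\sup_n\|\tau_hf_n-f_n\|_X^p\le\frac6N.
\]
Letting $N\to\infty$ proves (4). If a subsequence of $(f_n)$ converged in $X$,
it would have the same limit in $L^1$, and this limit would be $0$ by
\eqref{eq:final}. That is impossible because $\|f_n\|_X=1$, so (5) holds.

Thus $\{f_n:n\ge1\}$ is a bounded, equicontinuous subset of $X\in\cL$ which
vanishes outside $Q$ and is not precompact. This contradicts both conjectures.
\end{proof}

\begin{remark}\label{rem:fatou}
Guo and Zhao \cite[Section~3]{GuoZhao2020} consider quasi-Banach function
lattices that have the Fatou property and an absolutely continuous quasi-norm,
and that contain the indicators of bounded sets. They show that boundedness,
equicontinuity and uniform vanishing at infinity imply precompactness, provided
that $f\mapsto\||f|^{1/b}\|^b$ is a norm for some $0<b\le1$. By
Lemma~\ref{lem:gauge}(a), our space $X$ contains $L^1\cap L^\infty$, so it
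satisfies all their hypotheses except this proviso. Hence the proviso cannot be
omitted. Conversely, the case $b=1$ of their result shows that
Theorem~\ref{thm:main} does not extend to $p=1$.
\end{remark}

\end{document}
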